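\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\ord}{{\rm ord}}

\begin{document}

\begin{center}\Large
{\bf Periodic points of the generic polynomial\\ in positive characteristic}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small {\bf Abstract.} Let $k$ be an algebraically closed field of characteristic $p>0$, and let $f$ be the generic monic polynomial of degree $d\ge 3$ over $k$. We prove that all dynatomic polynomials of $f$, periodic and preperiodic, are irreducible, with no condition relating $p$ to the degree or the period. For odd $p$ we prove that the Galois group of the points of period $n$ is the full wreath product for every $n$. The proof computes decomposition groups along a segment of absolute values on which two fixed points of $f$ approach each other.}

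\tableofcontents

\section{Preliminaries}

Let $k$ be an algebraically closed field of characteristic $p>0$. Consider the generic monic polynomial
$$f=z^d+a_{d-1}z^{d-1}+\dots+a_0$$
over $K=k(a_0,\dots,a_{d-1})$, and let $\Gamma$ be the absolute Galois group of $K$. We write $f^n$ for the $n$-th iterate, and ``period'' always means exact period. Let $\cP_{m,n}$ be the set of points which enter a cycle of period $n$ after exactly $m$ steps, and put $\cP_n=\cP_{0,n}$. We will see that $f^{m+n}-f^m$ is separable. So $\cP_n$ and $\cP_{m,n}$, $m\geq1$, are the sets of roots of the dynatomic polynomials
$$\Phi_n=\prod_{e\mid n}(f^e(z)-z)^{\mu(n/e)}\,,\qquad \Phi_{m,n}=\frac{\Phi_n(f^m(z))}{\Phi_n(f^{m-1}(z))}\,.$$
If $\cP_n$ consists of $\nu$ cycles, the permutations of $\cP_n$ commuting with $f$ form the wreath product $W_n=(\bbZ/n)^\nu\rtimes S_\nu$, and we have a representation
$$\rho_n:\Gamma\longrightarrow W_n\,.$$
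The basic questions are whether the dynatomic polynomials are irreducible and whether $\rho_n$ is surjective.

\medskip

The Galois theory of periodic points was set up by Vivaldi and Hatjispyros \cite{VH} and by Morton and Patel \cite{MP}. In characteristic zero both questions have a positive answer. Surjectivity holds already for $z^d+c$, by Bousch \cite{B}, Lau and Schleicher \cite{LS}, and Morton \cite{M2}. Preperiodic points are treated by Fakhruddin \cite[\S4]{F}. These proofs use complex dynamics, and for a given $n$ they carry over to all but finitely many characteristics. Morton's irreducibility theorem \cite{M1}, \cite{M2} excludes the primes dividing $d$ or a certain discriminant which depends on $n$. Doyle, Krieger, Obus, Pries, Rubinstein-Salzedo and West \cite{DK} recover some of the excluded primes. Irreducibility for all periods in a fixed characteristic has remained open, cf. \cite[\S2]{DP} for $z^d+c$, and as far as we know this is so even for the generic polynomial. (The analogous problem for iterated preimages was treated by Juul \cite{J}.) Here we settle irreducibility for the generic polynomial of degree $d\ge3$ in every characteristic, and surjectivity in every odd characteristic.

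\medskip

Several ingredients come from earlier work. The labelling of preperiodic points by itineraries is used in \cite{M1} and \cite{DP}. That monodromy near infinity acts by automorphisms of the shift was discovered over the complex numbers by Blanchard, Devaney and Keen \cite{BDK}. Computing monodromy in characteristic $p$ from the ramification at one very degenerate point is the method applied to torsion points by Igusa \cite{I} and Strauch \cite{S}. The gyration number is due to Boyle and Krieger \cite{BK}. Lemma \ref{window} is a simple instance of the renormalization studied for cubic polynomials by Branner and Hubbard \cite{BH} and by Kiwi \cite{K}. No result of these papers is needed below.

\section{Statement of the result}

\begin{thm}\label{main}
Let $d\ge 3$.

i) $\Gamma$ acts transitively on $\cP_{m,n}$ for all $m\ge0$, $n\ge1$. Thus $\Phi_n$ and $\Phi_{m,n}$ are irreducible.

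ii) If $p$ is odd, then $\rho_n$ is surjective for every $n$.

iii) If $p\nmid 2n$, then the subgroup of $\Gamma$ fixing all points of period less than $n$ still maps onto $W_n$. Hence, for odd $p$, the map $\Gamma\to\prod_{p\nmid n}W_n$ is surjective.
\end{thm}

Part i) fails for $d=p=2$, where $(f^3+f^2+f+z)/(f^2+z)$ is a proper factor of $\Phi_4$. Part iii) fails for $n=p^3$, by Proposition \ref{formula} ii) below. We do not treat the families $z^d+c$, and we do not determine the image of $\rho_n$ for $p=2$.

\medskip

Most of the proof applies to certain pencils of polynomials. To state the result, choose a map $\tau:\cP_n\to\bbZ/n$ with $\tau(f(x))=\tau(x)+1$ and a point $x_C$ on each cycle $C$. The {\it gyration number}
$$\gamma_n(\sigma)=\sum_C\big(\tau(\sigma x_C)-\tau(x_C)\big)$$
is independent of these choices and defines a homomorphism $\gamma_n:W_n\to\bbZ/n$. We use the same notation for any polynomial in place of $f$.

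\begin{thm}\label{pencil}
Let $F$ be a field and $P\in F[z]$ a monic separable polynomial of degree $d\ge3$ with Galois group $S_d$. Suppose that $F$ has a discrete valuation for which $P$ is integral and the reduction of $P$ has exactly $d-1$ distinct roots. Put
$$g=z+P(z)/s\in F(s)[z]\,.$$

i) All $g^{m+n}-g^m$ are separable, and the absolute Galois group of $F(s)$ is transitive on each of the sets $\cP_{m,n}$ of $g$.

ii) If the residue characteristic is not $2$ and $n\ge2$, then the image in $W_n$ of the subgroup fixing all points of period less than $n$ contains $\ker\gamma_n$.
\end{thm}

We pass from special polynomials to $f$ by the usual specialization principle. Any finite collection of the sets $\cP_{m,n}$ forms a finite \'etale cover of the open subset of ${\mathbb A}^d_k$ on which the corresponding $f^{m+n}-f^m$ are separable, and $\Gamma$ maps onto the fundamental group of this subset. So the Galois group of any field-valued point of this subset embeds in that of $f$, compatibly with the dynamics.

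\section{Itineraries and decomposition groups}

In this section and the next, $F$, $P$ and $g$ are as in Theorem \ref{pencil}. Let $b_0,\dots,b_{d-1}$ be the roots of $P$ and $F'$ its splitting field. A sequence $(x_t)_{t\ge0}$ is an orbit of $g$ if and only if
\begin{equation}\label{orbit}
P(x_t)=s(x_{t+1}-x_t)\quad\mbox{for all }t\,.
\end{equation}
By a {\it word} we mean an eventually periodic sequence $w=w_0w_1\dots$ of letters $0,\dots,d-1$. Suppose $w_{t+n}=w_t$ for $t\ge m$. By Hensel's lemma, (\ref{orbit}) has a unique solution in $F'[[s]]$ with the same periodicity and with $x_t\equiv b_{w_t}$ mod $s$. This gives $d^{m+n}$ distinct roots of $g^{m+n}-g^m$, which is therefore separable. From now on we identify preperiodic points with words, so that $g$ becomes the shift.

Let $L\subset F'((s))$ be the field generated over $F(s)$ by the preperiodic points, and put $G=\Gal(L/F(s))$. Letting $\Gal(F'/F)$ act on the coefficients of power series, we see that $G$ contains the group $S_d$ of permutations of the letters.

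\medskip

Let $T$ be the rooted binary tree whose vertices are the finite strings of letters $0,1$, the parent of a string being obtained by deleting its {\it first} letter. Let $T_m$ consist of the strings of length at most $m$. An element $\sigma=(\sigma_j)_{2\le j<d}$ of $\Aut(T)^{d-2}$ acts on words as follows. Each maximal string $y$ of letters $0,1$ which is followed by a letter $j\ge2$ is replaced by $\sigma_j(y)$. All other letters are kept, including those of an infinite tail of letters $0,1$. Let $D$ be the group of those elements of $G$ which act in this way.

\begin{prop}\label{tree}
Let $m\geq1$.

i) For each $j\ge2$, the group $D$ acts transitively, through $\sigma_j$, on the strings of length $m$.

ii) If the residue characteristic is not $2$, then $D\to\Aut(T_m)^{d-2}$ is surjective.
\end{prop}

{\it Proof.} Extend the valuation to $F'$, and number the roots so that $b_0$ and $b_1$ are congruent. After a translation over $F'$ we have $b_0=0$, $b_1=\delta$ and
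$$P=z(z-\delta)U(z)\,,$$
where $u=U(0)$ is a unit. Normalize the valuation by $\ord(\delta)=1$. For $0\le r<1$ define an absolute value on $F'(s)$ by
$$\Big|\sum_i c_is^i\Big|_r=\max_{c_i\ne0}2^{-i-r\,\ord(c_i)}\,.$$
Thus $|s|<|\delta|=|s|^r\le1$.

Fix $r_1<1$. Let $X$ be the set of absolute values on $L$ which extend $|\cdot|_r$ for some $r\in[0,r_1]$, with the topology of pointwise convergence. It is a closed subset of a product of compact intervals, hence compact. The fibres of $X\to[0,r_1]$ are the orbits of $\Gal(L/F'(s))$, so this map is open as well as closed. Let $X_0$ be the connected component of the $s$-adic absolute value of $L\subset F'((s))$. It is the intersection of the open and closed sets containing it, and each of these maps onto $[0,r_1]$. By compactness, $X_0$ maps onto $[0,r_1]$.

We claim that the stabilizer of $X_0$ in $\Gal(L/F'(s))$ lies in $D$. In particular, {\it $D$ contains the decomposition group of every point of $X_0$}. For this we need four estimates, valid for any absolute value in $X$ and any preperiodic orbit $(x_t)$. We write $a\sim b$ for $|a-b|<|b|$.

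\medskip

(a) We have $|x_t|\le1$, since otherwise the orbit escapes. Hence $|P(x_t)|\le|s|$. So either $|x_t-b_j|\le|s|$ for a unique $j\ge2$, and we say that $x_t$ has type $j$, or $|x_t-b_j|=1$ for all $j\ge2$, and we say that it has type $*$. In the latter case
$$|U(x_t)|=1\,,\qquad |x_t(x_t-\delta)|=|s|\,|x_{t+1}-x_t|\le|s|\,.$$

(b) If $x_t$ has type $*$ and $|x_t|>|\delta|$, then $|s|<|x_t|<1$, and therefore
$$x_{t+1}\sim ux_t^2/s\,,\qquad |x_{t+1}|>|x_t|\,.$$
Consequently, if the whole orbit has type $*$, then $|x_t|\le|\delta|$ and $|x_t(x_t-\delta)|\le|s\delta|$ for all $t$. In that case exactly one of $|x_t|\le|s|$ and $|x_t-\delta|\le|s|$ holds.

(c) If $x_t$ has type $*$, then $|2x_t-\delta|\ge|\delta|$. Suppose not. Then $2\ne0$, $x_t\sim\delta/2$ and $x_t-\delta\sim-\delta/2$. So $|x_t|<1$ and $x_{t+1}\sim-u\delta^2/(4s)$, whence $|x_{t+1}|>|\delta|$. By (b) there is a first $i\ge1$ such that $x_{t+i}$ has some type $j\ge2$, and $b_j\sim x_{t+i}\sim cs^{1-2^i}$ with $c\in F'$. This contradicts the definition of $|\cdot|_r$.

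(d) Let $x\neq x'$ be preperiodic points of type $*$ with $|g(x)-g(x')|\le|s|$ and $|x-x'|<|\delta|$. Then $|x-x'|\le|s|$. Indeed,
$$s\,\frac{g(x)-g(x')}{x-x'}=(x+x'-\delta)U(x)+s+x'(x'-\delta)\frac{U(x)-U(x')}{x-x'}\,.$$
The first term on the right has absolute value at least $|\delta|$ by (c), and the others at most $|s|$ by (a). Thus $|x-x'|\le|s|^2/|\delta|$.

\medskip

By (a), the type of a point is constant on $X_0$. So is the alternative at the end of (b). Now take two words which both begin with $i$ letters from $\{0,1\}$ followed by the same $j\ge2$, and let $(x_t)$, $(x'_t)$ be their orbits. On $X_0$ we have $|x_i-x_i'|\le|s|$. By (d) and descending induction, the closed condition ``$|x_t-x'_t|\le|s|$ for all $t<i$'' is equivalent to the open condition ``$|x_t-x'_t|<|\delta|$ for all $t<i$''. So it holds everywhere or nowhere on $X_0$. At the $s$-adic absolute value it says that the first $i$ letters of the two words agree.

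Hence an element $\sigma$ stabilizing $X_0$ preserves the positions of each letter $j\ge2$ and fixes every word in the letters $0,1$. Moreover, if $w$ begins with $yj$, where $y\in T$ and $j\geq 2$, then $\sigma w$ begins with $\sigma_j(y)j$ for a string $\sigma_j(y)$ depending only on $y$ and $j$. Since $\sigma$ commutes with the shift, $\sigma_j\in\Aut(T)$ and $\sigma\in D$. This proves the claim.

\medskip

i) Call $yj^\infty$ a point of level $i$ if $y\in T$ has length $i$ and $j\geq2$. At a point of $X_0$ with $r>1-2^{-i}$, every point $x$ of level $i$ satisfies
\begin{equation}\label{level}
|x|=|s|^{1-2^{-i}}\,.
\end{equation}
This is clear for $i=0$. For $i\ge1$ we have $|g(x)|=|s|^{1-2^{1-i}}>|\delta|^2/|s|$ by induction. This forces $|x|>|\delta|$, and (b) gives (\ref{level}).

Take $r=r_1>1-2^{-m}$ irrational. The value group of $F'(s)$ lies in $|s|^{\bbZ+r\bbQ}$. By (\ref{level}), a point $yj^\infty$ of level $m$ generates an extension of ramification index at least $2^m$. Its orbit under the decomposition group therefore consists of all $2^m$ points $y'j^\infty$ of level $m$.

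\medskip

ii) By induction on $m$ it suffices to show that the image of $D$ contains the kernel of $\Aut(T_m)^{d-2}\to\Aut(T_{m-1})^{d-2}$. Take a point of $X_0$ over $r=r_1=1-2^{-m}$, and embed $L$ in a complete algebraically closed valued field. Let $E$ be the closure in this field of $\overline{F'}(\varsigma)$, where $\varsigma^{2^{m-1}}=s$, and let $\kappa$ be the residue field of $\overline{F'}$. Choose $c\in\overline{F'}$ with $|c|=|\varsigma|$. By the definition of $|\cdot|_r$, the residue of $s^{2^m-1}/\delta^{2^m}$ is transcendental over $\kappa$. Hence so is the residue $\theta$ of $\varsigma/c$, and the residue field of $E$ is $\kappa(\theta)$.

We show by induction that each point $x$ of level $i<m$ lies in $E$ and satisfies $x\sim c_xs^{1-2^{-i}}$ with $c_x\in\overline{F'}$. Let $x'$ have level $i-1$ and put $\xi=\sqrt{c_{x'}/u}\;s^{1-2^{-i}}\in E$. The polynomial $(g(\xi Z)-x')/x'$ is integral with reduction $Z^2-1$. So the two preimages of $x'$ of type $*$ lie in $E$, and they are $\sim\pm\xi$. Together with (b), the same induction shows that $x\not\sim\tilde x$ for distinct points $x,\tilde x$ of level $i$.

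Now let $x$ have level $m-1$, so that $|x|=|\delta|^2/|s|$. The polynomial $s(g(\delta Z)-x)/(u\delta^2)$ is integral with reduction
$$Z^2-Z-\alpha_x\theta^{2^m-1}\,,$$
where the $\alpha_x\in\kappa^\times$ are pairwise distinct. Its two integral roots correspond to the two points of level $m$ above $x$. The discriminants $1+4\alpha_x\theta^{2^m-1}$ are pairwise coprime and of odd degree, hence independent modulo squares in $\kappa(\theta)$. So $\Gal(EL/E)$ interchanges the two points above any chosen $x$ and fixes all other points of level at most $m$. As this group restricts into the decomposition group, we are done. \hfill $\Box$

\section{Proof of the irreducibility}

For distinct letters $a,b$ let $D_{ab}$ be the conjugate of $D=D_{01}$ under $S_d$ in which $a,b$ play the role of $0,1$. By Proposition \ref{tree} i), $D_{ab}$ can replace a string $y$ in $a,b$, followed by a third letter, by any string $y'$ in $a,b$ of the same length. The tree automorphism which does this fixes every common suffix of $y$ and $y'$. Let $H\subset G$ be generated by $D$ and $S_d$.

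For $n\ge2$, call a word in $\cP_n$ {\it simple} if all letters in a period but one are equal. We will use the following remark twice.

\medskip

$(*)$ {\it Suppose that, for all distinct letters $a,b,j$ and all $t$, an equivalence relation on $\cP_n$ identifies the words which have $j$ at the positions $t$ mod $n$ and only $a,b$ elsewhere. Then it identifies all simple words.}

\medskip

Indeed, the class of a simple word with exceptional letter $j$ at position $t$ depends only on $(j,t)$. A word with $j$ at $t$, with $j'\ne j$ at $t'\ne t$, and with a third letter elsewhere, links $(j,t)$ to $(j',t')$. Since $d\ge3$, these links connect all pairs.

\medskip

{\bf Proof of Theorem \ref{pencil} i).} We show that $H$ is transitive, and begin with $\cP_n$. For $n=1$ the group $S_d$ suffices. For $n\ge2$ it is enough, by $(*)$, to find a simple word in each $H$-orbit.

Choose $w$ in the orbit with a run of equal letters of the greatest possible length $Q$, and suppose $Q<n-1$. We may assume that the run is $0^Q$ and is preceded by $2$. If $w$ contained a third letter, $D_{02}$ could replace the finite string of letters $0,2$ containing $20^Q$ by zeros, contradicting the choice of $Q$. So $w$ contains only $0$ and $2$.

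Take $\sigma\in D$ with $\sigma_2(0^Q)=10^{Q-1}$. It fixes $0^i$ for $i<Q$, so $\sigma w$ arises from $w$ by writing $1$ at the first place of every run $0^Q$. Successive letters $1$ in $\sigma w$ are at distance at least $Q+1$. If all these distances were $Q+1$, then $w$ would be a shift of $(0^Q2)^\infty$ and $n=Q+1$. Hence $\sigma w$ has a string of at least $Q+1$ letters $0,2$ followed by $1$. Replacing it by zeros again contradicts the choice of $Q$. So $Q=n-1$ and $w$ is simple.

Now let $m,n\ge1$ and put $e=(0^{n-1}2)^\infty$. By the periodic case, every word in $\cP_{m,n}$ is conjugate to one of the form $w_0\dots w_{m-1}e$, with $w_{m-1}\ne2$. We show that it is conjugate to $1^me$. Suppose it ends in $b\,1^Qe$ with $b\ne1$ and $0\le Q<m$. Then $Q$ can be increased by the following moves, each of which fixes $e$.
\begin{itemize}
\item If $b=0$, use $D_{01}$ to replace $01^Q0^{n-1}$ by $1^{Q+1}0^{n-1}$.
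\item If $b\ge3$, use $D_{1b}$ to replace $b1^Q$ by $1^{Q+1}$.
\item If $b=2$, then $Q\ge1$. Use $D_{01}$, $D_{02}$, $D_{01}$ in turn to obtain
$$2\,1^Qe\;\longmapsto\;2\,0^{Q-1}1\,e\;\longmapsto\;0^Q1\,e\;\longmapsto\;1^{Q+1}e\,.$$
\end{itemize}
This completes the proof. \hfill $\Box$

\medskip

{\bf Proof of Theorem \ref{pencil} ii).} A {\it swap} is an element of order two of $W_n$ which interchanges two cycles and fixes all other points. Let $N$ be generated by the swaps induced by elements of $G$ that fix all points of period less than $n$. The image of $G$ normalizes $N$. So an element of $G$ which fixes a point of an $N$-orbit preserves that orbit. Proposition \ref{tree} ii) with $m=n-1$ provides the following swaps in $N$: if a letter $j$ occurs once in the period of a word and all other letters are $a$ or $b$, then the letter following $j$ can be changed from $a$ to $b$.

Write $[x]$ for $x^\infty$, and let $O$ be the $N$-orbit of $e=[20^{n-1}]$. For $0\le i\le n-2$ let $Y_i$ be the set of words $[2y]$ such that $y\in\{0,1\}^{n-1}$ ends in $10^i$. By Proposition \ref{tree} ii), $Y_i$ is an orbit of the stabilizer of $e$ in $D$. So it lies in $O$ as soon as it meets $O$. A swap shows that $Y_{n-2}\subset O$.

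Suppose $Y_i\subset O$ with $i\ge1$. Choose $\sigma\in D$ such that $\sigma_2$ interchanges $0^i$ and $10^{i-1}$ and fixes all strings in $T_{n-1}$ which do not end in $0^{i-1}$. Then $\sigma e\in Y_{i-1}$. Apply the swap
\begin{align*}
[2\,0^{n-2-i}\,1\,0^i]&\longmapsto[2\,0^{n-2-i}\,1\,2\,0^{i-1}]&&\mbox{if }i\ge2\,,\\
[2\,1^{n-2}\,0]&\longmapsto[1^{n-1}\,0]&&\mbox{if }i=1\,.
\end{align*}
The word on the left lies in $Y_i$, and the word on the right is fixed by $\sigma$. Hence $\sigma O=O$ and $Y_{i-1}\subset O$.

Thus $O$ contains all the words $[2y]$, and in particular is stable under $D$. Permuting letters and shifting, we see that $(*)$ applies to the $N$-orbits. So $O$ contains all simple words and is stable under $S_d$. As $H$ is transitive, $O=\cP_n$.

Finally, choose swaps in $N$ forming a spanning tree on the set of cycles. For suitable base points $x_C$ they generate the standard subgroup $S_\nu\subset W_n$. Any swap in $N$ is the product of a transposition and a vector in $(\bbZ/n)^\nu$ with entries $c,-c,0,\dots,0$ in some order. Since $N$ is transitive on $\cP_n$, the elements $c$ which occur generate $\bbZ/n$. So $N$ contains all vectors with sum zero, and $N=\ker\gamma_n$. \hfill $\Box$

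\medskip

{\bf Proof of Theorem \ref{main} i).} Apply Theorem \ref{pencil} to the generic monic polynomial $P$ over $k$, with the restriction of the $(b_0-b_1)$-adic valuation. Let $\mu^{d-1}=s$. Then $\mu^{-1}g(\mu z)$ is monic. The polynomial $Z^{d-1}-s$ is irreducible over $F'((s))\supset L$, so adjoining $\mu$ does not change the group $G$. Now use the specialization principle. \hfill $\Box$

\medskip

The same argument shows that Theorem \ref{pencil} ii) holds for $f$ when $p$ is odd. It also applies to the Morse polynomial $P=z^d+z+c$ over $k(c)$ when $p\nmid d(d-1)$. For these $p$, Theorem \ref{main} i) therefore holds already for the two-parameter family $z^d+az+b$.

\section{The gyration character}

It remains to determine $\gamma_n(\Gamma)$. In this section $g$ is any polynomial of degree at least $2$, and $\lambda_x=g'(x)$ is the multiplier of a fixed point $x$. A {\it strict ring} is a complete discrete valuation ring with algebraically closed residue field. Gyration numbers are defined on every Galois-stable union of $n$-cycles and are additive in disjoint unions.

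\begin{lem}\label{collapse}
Let $\cO$ be a strict ring in which $n\ge2$ is invertible, and let $\zeta$ be a primitive $n$-th root of unity. Let $g\in\cO[z]$ be monic, with $g^n(z)-z$ separable over the fraction field. Suppose that $g(0)=0$ and that $\lambda=g'(0)$ is congruent to $\zeta$. Then the gyration number $\gamma$ on the points of period $n$ which reduce to $0$ is given by
$$\zeta^{\gamma(\sigma)}=\sigma(\alpha)/\alpha\,,\quad\mbox{where }\alpha^n=\lambda-\zeta\,.$$
\end{lem}

{\it Proof.} A nonzero root $x$ of $g^n(z)-z$ reducing to $0$ satisfies $g(x)\sim\zeta x$, so it has period $n$. Put $\theta(x)=\sum_{i=0}^{n-1}\zeta^{-i}g^i(x)$. Then $\theta(x)\sim nx$ and $\theta(g(x))=\zeta\theta(x)$. Hence $\Theta=\prod_C\theta(x_C)$, the product over these cycles, satisfies $\sigma\Theta=\zeta^{\gamma(\sigma)}\Theta$. The valuation of $\Theta^n$ is that of the product of all nonzero roots of $g^n(z)-z$, which is $\ord(\lambda^n-1)=\ord(\lambda-\zeta)$. Units of $\cO$ are $n$-th powers, and the lemma follows. \hfill $\Box$

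\medskip

Let $q=\ell^e>1$ be a power of a prime $\ell$. If $g^q(z)-z$ is separable, let $\chi(g)$ be the Galois character $\gamma_q$ mod $\ell$. In that case we can form the indices $\iota_x=1/(1-\lambda_x)$ of the fixed points. The partial fraction expansion of $1/(z-g(z))$ shows that $\sum_x\iota_x=0$. Put
$$B(X)=\frac1p\Big(\big(\sum_xX_x\big)^p-\sum_xX_x^p\Big)\in\bbZ[(X_x)_x]\,.$$

\begin{prop}\label{formula}
Let $g$ be monic, with $g^q(z)-z$ separable.

i) Suppose that $g$ is defined over a strict ring in which $\ell$ is invertible. Let $\zeta$ be a primitive $q$-th root of unity, and let $j^*$ denote an inverse of $j$ modulo $\ell$. Then $\chi(g)$ is the Kummer character, with respect to $\omega=\zeta^{q/\ell}$, of
\begin{equation}\label{kummer}
\prod_{g(x)=x}\ \prod_{j\in(\bbZ/q)^\times}(\lambda_x-\zeta^j)^{j^*}\,.
\end{equation}

ii) Suppose that $\ell=p$ is odd and that $g$ is defined over a field containing $k$. Then $\chi(g)$ is the Artin--Schreier character of
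$$A(g)=\alpha B(\iota)+\sum_{g(x)=x}\psi(\iota_x)$$
for certain $\alpha\in\bbF_p$ and $\psi\in\bbF_p[X]$ which do not depend on $g$. If $e=1$, then $\alpha\ne0$ and $\deg\psi<p$. For $e\ge2$ they do not depend on $e$, and $\deg\psi=2p-1$.
\end{prop}

{\it Proof.} i) Consider first the points of period $q$ whose reduction is not fixed. These reductions have period divisible by $\ell$, so $\tau$ mod $\ell$ can be chosen to depend only on the reduction. The Galois group does not change reductions, so these points contribute $0$.

Suppose next that a point of period $q$ reduces to a fixed point with multiplier $\bar\lambda$. The reduction of $(g^q(z)-z)/(g^{q/\ell}(z)-z)$ vanishes there, and its value there is $\sum_{i=0}^{\ell-1}\bar\lambda^{iq/\ell}$. So $\bar\lambda$ is a primitive $q$-th root of unity $\bar\zeta^j$. The fixed point lifts to a rational fixed point $x$, and by Lemma \ref{collapse} its contribution is the Kummer character of $(\lambda_x-\zeta^j)^{j^*}$. The lemma accounts in this way for every factor of (\ref{kummer}) which is not a unit.

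\medskip

ii) Let $g$ now be the generic monic polynomial of the given degree over the Witt ring $W(k)$, with coefficients $a$, and let $\Delta$ be the discriminant of $g^q(z)-z$. By hypothesis $\Delta\not\equiv0$ mod $p$. The character $\chi(g)$ is defined on the fundamental group of ${\rm Spec}\,W(k)[a,\Delta^{-1}]$. It suffices to identify it at the generic point of the special fibre, since both characters in the statement are unramified on that fibre.

Let $M$ be an algebraic closure of $W(k)[1/p]$. Apply i) at every prime divisor of the factorial ring $M[a]$, whose units are $p$-th powers. It shows that over $M(a)$ the character $\chi(g)$ is the Kummer character of (\ref{kummer}). This then holds over some finite extension of $W(k)[1/p]$, which does not change the residue field $k(a)$ of the Gauss valuation. Group the factors of (\ref{kummer}) according to $j$ mod $p$, and use $\sum_{j=1}^{p-1}j^*\equiv0$ mod $p$. Up to $p$-th powers we obtain $\prod_{j=1}^{p-1}V_j^{j^*}$, where
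$$V_j=\prod_x\big(1+(\omega^j-1)y_x\big)\,,\qquad y_x=\frac1{1-\lambda_x^{q/p}}\,.$$

Let $\Lambda$ be the completion of $W(k)[a]_{(p)}$, and put $\pi=\omega-1$ and $S_i=\sum_xy_x^i\in\Lambda$. Since $y_x\equiv\iota_x^{q/p}$ mod $p$, we have $S_1\in p\Lambda$ and $V_j\equiv1$ mod $\pi^2$. In $\Lambda[\omega]$ we may replace our element by $V=\prod_jV_j^{1/[j]}$, where $[j]\in\bbZ_p$ is the Teichm\"uller representative. The automorphism $\omega\mapsto\omega^j$ sends $V$ to $V^{[j]}$. So the $\pi$-adic order of $V-1$, if finite, is congruent to $1$ modulo $p-1$. Therefore $V=1+\pi^pA$ with $A$ integral. The Kummer character of such a unit is unramified, and it reduces to the Artin--Schreier character of $\bar A\in k(a)$.

Modulo $\pi^{p+1}$ we have
$$\pi^pA\equiv\log V=\sum_{i\ge1}c_iS_i\,,\qquad c_i=\frac{(-1)^{i-1}}i\sum_{j=1}^{p-1}\frac{(\omega^j-1)^i}{[j]}\,.$$
The orders of the nonzero $c_i$ are again congruent to $1$ modulo $p-1$. Both $c_1$ and $c_p$ have order $1$. For $1<i<p$ the order is at least $i$, hence at least $p$. For $i>p$ it is at least $i-(p-1)\ord_p(i)>p$. As $S_p\equiv-pB(y)$ mod $p^2$, we get
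$$\bar A=u_1\overline{S_1/p}+u_pB(\bar y)+\sum_{1<i<p}u_i\bar S_i\,,$$
with $u_i\in\bbF_p$ independent of $e$ and $u_1u_p\ne0$.

If $e=1$, then $y=\iota$ and $S_1=0$, and we are done. If $e\ge2$, put $t_x=1/(1-\lambda_x^{q/p^2})$ and write $X^p-(X-1)^p=1+ph(X)$, where $h$ is monic of degree $p-1$. Then
$$y_x=\frac{t_x^p}{1+ph(t_x)}\equiv t_x^p-p\,t_x^ph(t_x)\mod p^2\,.$$
Since $\sum_xt_x\equiv0$ mod $p$, this gives $S_1/p\equiv-B(t)-\sum_xt_x^ph(t_x)$ mod $p$. Both $\bar y$ and $\bar t$ are obtained from $\iota$ by powers of Frobenius, and all coefficients lie in $\bbF_p$. So we may replace them by $\iota$ without changing the Artin--Schreier character. \hfill $\Box$

\medskip

Now let $n=qm$ with $\ell\nmid m$, and suppose that $g^n(z)-z$ is separable. The points of period $q$ for $g^m$ are the points of period $qm'$ for $g$, with $m'\mid m$. A cycle of $g$ of length $qm'$ splits into $m'$ cycles of $g^m$. If $\tau$ mod $\ell$ serves for $g$, then $\tau/m$ serves for $g^m$. Hence $m\chi(g^m)\equiv\sum_{m'\mid m}m'\gamma_{qm'}$ mod $\ell$, and by M\"obius inversion
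\begin{equation}\label{moebius}
m\gamma_n\equiv\sum_{m'\mid m}\mu(m/m')\,m'\chi(g^{m'})\mod\ell\,.
\end{equation}

\section{Proof of the surjectivity}

From now on $p$ is odd. The case $n=1$ of Theorem \ref{main} ii), iii) is clear, since $f(z)-z$ is generic. For $n\ge2$ we already have $\ker\gamma_n$, so only the surjectivity of $\gamma_n$ is left. Fix $U\in k[z]$ of degree $d-2$ with distinct roots, $U(0)=1$ and $U'(0)\ne0$. Let $\Omega$ be the completion of an algebraic closure of $k((s))$. The polynomials below become monic after a scaling over $\Omega$.

\medskip

{\bf Proof of Theorem \ref{main} iii).} Consider $g=\lambda z+z^2U(z)/s$, where $\lambda$ is a nonzero constant, possibly in an extension of $k$. We claim that the multiplier of a periodic point $x\ne0$ is not a root of unity.

At a place with $|s|\le1$ we have $|x|\le1$, and at a place with $|s|>1$ we have $|x|<|s|$, since otherwise the orbit escapes. By the product formula for $x/s$, there is a place above $s=0$ with $|x|>|s|$. The disc $|z|\le|s|$ is mapped into itself, so every point $z$ of the cycle satisfies $|s|<|z|\le1$ and $|z^2U(z)|\le|s|$. Either $z$ reduces to a root of $U$, and $|g'(z)|=1/|s|$, or $|z|<1$, and $|g'(z)|=|z/s|$. In both cases $|g'(z)|>1$, which proves the claim.

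Let $\zeta\in k$ be a primitive $n$-th root of unity, and regard $g$ as a polynomial over $\Omega[[\lambda-\zeta]]$. The claim applies to $g$ and to its reduction. So all $g^j(z)-z$ are separable. The points of period less than $n$ are rational, and so are the points of period $n$ which do not reduce to $0$. Since $\lambda-\zeta$ is a uniformizer, Lemma \ref{collapse} shows that $\gamma_n$ is surjective on the Galois group of $\Omega((\lambda-\zeta))$. Now use the specialization principle. \hfill $\Box$

\medskip

For the remaining periods we use the family
$$g_v=v+z^2U(z)/s\,.$$
If $|v|\le1$ and $|s|<1$, a periodic point $x$ either reduces to a root of $U$, and then $|g_v'(x)|=1/|s|$, or it reduces to $0$, and then
\begin{equation}\label{small}
|x|^2=|s|\,|g_v(x)-v|\,,\qquad|g_v'(x)|=|x/s|\,.
\end{equation}
If the residue of $v$ is transcendental over $k$, then $|g_v(x)-v|=1$, so all cycles are repelling. Hence all $g_v^j(z)-z$ are separable when $v$ is an indeterminate.

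\begin{lem}\label{window}
Let $m\ge1$. There are $\kappa\in k^\times$ and power series $v(c)\in k[c][[s]]$, $\varepsilon(c)\in1+sk[c][[s]]$ and $R(Y,c)\in k[Y,c][[s]]$ with
$$R(Y,c)\equiv\varepsilon(c)\big(c+Y^2+U'(0)\kappa s^mY^3\big)\mod s^{m+1}\,,$$
such that the following hold for all $c,Y\in\Omega$ with $|c|,|Y|\le1$ and for $v=v(c)$.

i) $v'(c)\ne0$.

ii) $g_v^m(\kappa s^mY)=\kappa s^mR(Y,c)$, and $|g_v^i(\kappa s^mY)|=1$ for $0<i<m$.

iii) Every cycle of $g_v$ of period dividing $m$ which does not meet the disc $|z|\le|s|^m$ is repelling.
\end{lem}

{\it Proof.} Let $b$ be a root of $U$. The branch of $g_v^{-1}$ with values near $b$ is a power series $\phi(z)=b+\beta s(z-v)+\cdots$ in $s(z-v)$, with $\beta\in k^\times$. On the closed unit disc it multiplies distances by $|s|$. With $\kappa=\beta^{m-1}$, its $(m-1)$-st iterate has the form
$$h(z)=h_0(v)+\kappa s^{m-1}z\big(1+s\eta(z,v)\big)\,,$$
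where $h_0,\eta\in k[z,v][[s]]$ and $h_0$ is constant modulo $s$. Define $v(c)$ by $v-h_0(v)=\kappa^2s^{2m-1}c$. Then i) holds, and the equation $g_v(\kappa s^mY)=h(\kappa s^mY')$ reads
$$Y'\big(1+s\eta(\kappa s^mY',v)\big)=c+Y^2U(\kappa s^mY)\,.$$
Its solution $Y'=R(Y,c)$ has the stated form and satisfies ii). In particular $v=g_v(0)=h(z_0)$ with $|z_0|\le|s|^m$.

For iii), let $x$ be a point of the cycle which reduces to $0$. It is followed by exactly $i$ consecutive points reducing to $b$, for some $i\le m-1$. If $i=m-1$, then $g_v(x)=h(x)$, and (\ref{small}) gives $|x|^2=|s|^m|x-z_0|$. Hence $|x|\le|s|^m$, which is excluded. So $i\le m-2$. Then $g_v^i(v)$ reduces to $b$ and $g_v^{i+1}(x)$ does not, whence $|g_v(x)-v|=|s|^i$. By (\ref{small}), the product of $|g_v'|$ over $x$ and the next $i$ points is $|s|^{-(i+1)/2}>1$. At the points of the cycle outside these segments we have $|g_v'|=1/|s|$. \hfill $\Box$

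\medskip

{\bf Proof of Theorem \ref{main} ii).} Let $\ell$ be a prime factor of $n$, and write $n=qm$ with $q=\ell^e$ and $\ell\nmid m$. We must show that $\gamma_n$ is not zero modulo $\ell$. By (\ref{moebius}) and specialization, it suffices to find $v_0\in\Omega$ such that, over $E=\Omega((v-v_0))$, the character $\chi(g_v^m)$ is nontrivial while $\chi(g_v^{m'})$ is trivial for all proper divisors $m'$ of $m$.

We take $v_0=v(c_0)$ as in Lemma \ref{window}. At $v_0$ the fixed points of $g_v^{m'}$ are repelling, so their multipliers are not roots of unity. By Proposition \ref{formula}, $\chi(g_v^{m'})$ is trivial. The fixed points of $g_v^m$ are also repelling, apart from the cycles given by the two fixed points of $R$ in $|Y|\le1$. Denote the multipliers of these two by $\lambda,\lambda'$. Each occurs at $m$ fixed points of $g_v^m$, and $|\lambda+\lambda'-2|<1$ at $v_0$.

The equation $R(Y,c)=Y$ has a unique solution $c=c(Y)\in k[Y][[s]]$, and the multiplier of $Y$ is then a series $\lambda(Y)\in k[Y][[s]]$. We have
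$$c(Y)\equiv Y-Y^2\,,\qquad\lambda(Y)\equiv2Y\mod s\,.$$
For any $\zeta\in k$ there is thus a unique $Y_0$ in the closed unit disc with $\lambda(Y_0)=\zeta$, and it is a simple zero of $\lambda-\zeta$. Put $c_0=c(Y_0)$. If $\zeta\ne1$, then $c'(Y_0)\ne0$, so $\lambda-\zeta$ is a uniformizer of $E$.

\medskip

{\it The case $\ell\ne p$.} There is a primitive $q$-th root of unity $\zeta$ with $(2-\zeta)^{q/\ell}\ne\zeta^{-q/\ell}$. Otherwise, for a primitive $\ell$-th root of unity $\omega$, the map $\zeta\mapsto2-\zeta$ would carry the roots of $X^{q/\ell}-\omega$ onto those of $X^{q/\ell}-\omega^{-1}$. Summing the roots would give $2-\omega=\omega^{-1}$ if $e=1$, and $2q/\ell=0$ in $k$ if $e\ge2$. Both are false.

Choose $v_0$ for this $\zeta$. If $\lambda'(v_0)$ is not a primitive $q$-th root of unity, the element (\ref{kummer}) for $g_v^m$ has valuation $m$. If it is one, say $\zeta^j$, then $\zeta^j=2-\zeta$, so $j\not\equiv-1$ mod $\ell$. In this case $\lambda'-\zeta^j$ is a uniformizer as well, and the valuation is $m(1+j^*)$. In both cases the valuation is prime to $\ell$, so $\chi(g_v^m)$ is nontrivial.

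\medskip

{\it The case $\ell=p$.} Choose $v_0$ for $\zeta=1$. Then
$$R(Y,c_0)=Y+r_2(Y-Y_0)^2+r_3(Y-Y_0)^3+\cdots\,,$$
where $|r_2|=1$ and $|r_3|=|s|^m$ by Lemma \ref{window}. As $\partial R/\partial c\equiv1$ mod $s$, the two fixed points $Y_1,Y_2$ of $R$ generate a ramified quadratic extension of $E$. In this extension $\iota=1/(1-\lambda)$ has a simple pole. Write $Y-R(Y,c)=(Y-Y_1)(Y-Y_2)J(Y)$ with a unit $J$ of $\Omega[[Y-Y_0,c-c_0]]$. The sum of the two indices is
$$\varrho=\frac{J(Y_1)^{-1}-J(Y_2)^{-1}}{Y_1-Y_2}\,.$$
It is regular at $v_0$, with value $r_3/r_2^2$. This value does not lie in $k$.

The indices of $g_v^m$ are $\iota$ and $\varrho-\iota$, each taken $m$ times, and others which are regular at $v_0$. So $A(g_v^m)$ is a polynomial in $\iota$ whose coefficients are regular at $v_0$. If $\psi_i$ denotes the coefficient of $X^i$ in $\psi$, the leading term of this polynomial is
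\begin{align*}
&m\,(2\psi_{p-1}-\alpha\varrho)\,\iota^{p-1}&&\mbox{if }e=1\,,\\
&m\,(2\psi_{2p-2}-\psi_{2p-1}\varrho)\,\iota^{2p-2}&&\mbox{if }e\ge2\,.
\end{align*}
By Proposition \ref{formula} ii), the coefficient of $\varrho$ is nonzero in both cases. Since $\varrho(v_0)\notin k$, the leading coefficient does not vanish at $v_0$. Hence $A(g_v^m)\in E$ has a pole of order $(p-1)/2$ or $p-1$. This order is prime to $p$, so $\chi(g_v^m)$ is nontrivial. \hfill $\Box$

\end{document}
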